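\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\it Proof:}\ \ }
\newcommand{\qedd}{\hfill$\Box$\medskip}

\title{Typical ranks of real binary forms\\ with prescribed real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve, in every degree $d\ge3$, the problem of Comon and Ottaviani on the relations between the real rank of a binary form and its number $\tau$ of real roots. For $\tau<d$, the typical ranks are exactly the integers from $\max(\tau,\lfloor d/2\rfloor+1)$ to $d-1$. We also find all the ranks, and all the typical ranks, when the positions and multiplicities of the real roots are prescribed. For every complex rank up to the generic one, we find which real ranks and numbers of real roots occur together.
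\end{abstract}

\section{Introduction}

\textbf{Motivation.}
A real symmetric tensor of dimension $2$ and order $d$ is an element $f$ of the space $R_d$ of real binary forms of degree $d$. Its \emph{rank} is the least $r$ for which
$$f=c_1l_1^d+\cdots+c_rl_r^d$$
with real numbers $c_j$ and real linear forms $l_j$. Allowing complex $c_j$ and $l_j$ defines the \emph{complex rank}, which equals $\lfloor d/2\rfloor+1$ for general $f$. Let $S_{d,r}\subset R_d$ be the set of forms of rank $r$. The rank $r$ is called \emph{typical} if $S_{d,r}$ has an interior point.

The Main Theorem of Comon and Ottaviani \cite{CO} sorts general quartics and quintics by their number of real roots. A general quartic has rank $3$ if it has $0$ or $2$ real roots, and rank $4$ if it has $4$. A general quintic has rank $5$ if it has $5$ real roots. If it has $1$ or $3$, both ranks $3$ and $4$ occur, and an invariant of degree $12$ tells them apart. For higher degrees they left two problems: to show that all ranks from $\lfloor d/2\rfloor+1$ to $d$ are typical, and to relate the sets $S_{d,r}$ to the loci with a fixed number of real roots.

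The first problem was solved by Blekherman \cite{Ble}, after Ballico \cite{Bal1} had treated $d\le7$. His construction does not keep track of the real roots. On the second problem, there are the following restrictions for a form of degree $d\ge 3$ which is not a multiple of a $d$-th power. Its rank is at least its number of real roots, by a theorem of Sylvester which Reznick \cite{Rez} brought into this subject. Its rank exceeds the multiplicity of each root, see Tokcan \cite{Tok}. Its rank is $d$ exactly when all its roots are real, by Causa and Re \cite{CR} for distinct roots and by Blekherman and Sinn \cite{BS} in general. Concerning the complex rank, Ballico \cite{Bal2} proved that the real rank $d$ is typical among the forms of any fixed complex border rank $b\ge2$. We mention also \cite{LS,BrS}, which study the hypersurfaces separating the typical ranks.

\medskip

\textbf{Contribution.}
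We solve the second problem in all degrees. Every rank allowed by the known restrictions occurs, even if the real roots themselves are given in advance.

For $f\ne0$, let $Z(f)$ be the divisor of the real roots of $f$ on $\PP^1(\R)$, with their multiplicities, and let $\tau(f)$ be its degree. Given an effective divisor $Z$ on $\PP^1(\R)$ of degree $\tau\le d$, with $\tau\equiv d \pmod 2$, let $p_Z\in R_\tau$ be an equation of $Z$, and put
$$L_Z=p_Z\,R_{d-\tau},\qquad U_Z=\{f\in R_d\setminus\{0\}\mid Z(f)=Z\}.$$
Thus $U_Z$ is an open subset of the vector space $L_Z$. Define
$$\rho(Z)=\begin{cases}
2&\text{if }Z=0,\\
\tau+1&\text{if the support of $Z$ is one point},\\
\tau&\text{otherwise}.
\end{cases}$$
We say that $r$ is \emph{typical on} a set $U\subset R_d$ if $S_{d,r}$ contains a nonempty relatively open subset of $U$.

\medskip

\noindent\textbf{Main Theorem}\\
Let $d\ge3$ and $0\le\tau\le d$, with $\tau\equiv d\pmod 2$.

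\smallskip

\noindent(i) On the set of forms of degree $d$ with distinct roots, exactly $\tau$ of which are real, the only typical rank is $d$ if $\tau=d$. If $\tau<d$, the typical ranks are exactly the integers $r$ with
$$\max\left(\tau,\left\lfloor\frac d2\right\rfloor+1\right)\le r\le d-1.$$

\noindent(ii) Let $Z$ be any effective divisor on $\PP^1(\R)$ of degree $\tau<d$. Then
\begin{itemize}
\item $U_Z$ contains a form of rank $r$ if and only if $\rho(Z)\le r\le d-1$;
\item such an $r$ is typical on $U_Z$ if and only if $r\ge\lfloor d/2\rfloor+1$.
\end{itemize}

\noindent(iii) Let $2\le b\le\lfloor d/2\rfloor+1$. There is a form in $R_d$ of complex rank $b$ and rank $r$, with distinct roots of which exactly $\tau$ are real, if and only if the following hold:
\begin{itemize}
\item $r=b$ or $d-b+2\le r\le d$;
\item $\tau\le r<d$ or $\tau=r=d$.
\end{itemize}
In that case these forms contain a nonempty relatively open subset of the set of real forms of complex rank $b$.

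\bigskip

Part (i) contains Blekherman's theorem, and for $d=4,5$ it gives the lists of \cite{CO}. In the next degrees the typical ranks are as follows.
$$\begin{array}{c|cc|ccc|ccc}
d&\multicolumn{2}{c|}{6}&\multicolumn{3}{c|}{7}&\multicolumn{3}{c}{8}\\ \hline
\tau&0,2,4&6&1,3&5&7&0,2,4&6&8\\ \hline
r&4,5&6&4,5,6&5,6&7&5,6,7&6,7&8
\end{array}$$
Part (ii) has no genericity assumption. It cannot be merged with (iii): the roots of a form of complex rank $2$ with $d$ real roots are projectively equivalent to a regular $d$-gon, so they cannot be prescribed when $d\ge4$. The theorem says which ranks occur. We do not compute invariants that tell them apart for $d\ge6$.

\section{Preliminaries: apolarity and real roots}

A form without real roots can have almost maximal rank. Let $d\ge4$ be even and let $T_d$ be the Chebyshev polynomial. The form $f=y^d\,(T_d(x/y)+2)$ has no real root, while $\partial_xf$ has $d-1$ distinct real roots. Differentiation does not raise the rank. So, by the next proposition, $f$ and all nearby forms have rank $d-1$.

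From now on a \emph{power} means a real multiple, possibly zero, of a power of a real linear form. The powers are a closed subset of $R_d$. A form of degree at least $2$ with a simple root is not a power. The following bounds are known.

\begin{prop}\label{known}
Let $f\in R_d$ be a form which is not a power.

(a) $\rk f\ge\tau(f)$.

(b) If $f$ has a real root of multiplicity $\mu$, then $\rk f\ge\mu+1$.

(c) If $d\ge3$, then $\rk f\le d$, with equality if and only if $\tau(f)=d$.
\end{prop}

\pf
Part (a) is Sylvester's theorem \cite[Thm.~3.2]{Rez}. For (c) see \cite[Prop.~2.1]{CO} and \cite[Thm.~2.2]{BS}. For (b), which is in \cite{Tok}, assume that $y^\mu$ divides $f=cy^d+\sum_j c_j(x+t_jy)^d$, where the $t_j$ are distinct and at most $\mu$ in number. Then $\sum_jc_jt_j^i=0$ for $0\le i<\mu$. Hence all $c_j$ vanish and $f$ is a power.
\qedd

An \emph{operator} is a homogeneous element of $\R[\partial_x,\partial_y]$, and its roots are its roots as a binary form. A \emph{derivation} is an operator $\partial_v=v_1\partial_x+v_2\partial_y$ with $v\in\R^2\setminus\{0\}$. An operator $K$ of degree $k\le d$ sends $(tx+y)^d$ to $\frac{d!}{(d-k)!}K(t,1)(tx+y)^{d-k}$. We use these classical facts, see \cite[Ch.~1]{IK} and \cite[\S2]{Ble}.

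\begin{itemize}
\item[(A1)] For $r\le d$, a form $f\in R_d$ has rank at most $r$ if and only if it is killed by a product of $r$ pairwise non proportional derivations. It is then a combination of the $d$-th powers of the linear forms killed by the factors. The same holds over $\C$.
\item[(A2)] The operators killing a nonzero $f\in R_d$ span an ideal $f^\perp=(G,H)$, with $G,H$ coprime and $\deg G+\deg H=d+2$. Conversely, for any such pair of positive degrees, the forms in $R_d$ killed by $G$ and $H$ are the multiples of one nonzero form $f_{G,H}$, and $f_{G,H}^\perp=(G,H)$. The point $[f_{G,H}]\in\PP(R_d)$ depends continuously on $(G,H)$.
\item[(A3)] The smaller of the two degrees is the \emph{border rank} of $f$. It is the rank of the middle catalecticant matrix of $f$, so it does not decrease under small perturbations. Let $b\le\lfloor d/2\rfloor+1$. A combination, with nonzero coefficients, of the $d$-th powers of $b$ pairwise non proportional complex linear forms has border rank and complex rank $b$.
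\end{itemize}

The next lemma is a variant of Blekherman's criterion for typical forms \cite[Lemma~2.3]{Ble}.

\begin{lemma}\label{semi}
Let $f\in R_d$ and $r\le d$.

(a) If $\rk f=r\ge\lfloor d/2\rfloor+1$, then all forms near $f$ have rank at most $r$.

(b) If no product of $r-1$ derivations, repetitions allowed, kills $f$, then all forms near $f$ have rank at least $r$.
\end{lemma}

\pf
(a) This is Terracini's argument. At a minimal decomposition of $f$, the differential of $(l_1,\ldots,l_r)\mapsto\sum\pm l_j^d$ has image $\sum l_j^{d-1}R_1$. An operator of degree $d$ killing this space has $r$ distinct multiple roots, so it is zero, because $2r>d$. Hence the map is a submersion there.

(b) The products of $r-1$ derivations $\partial_v$ with $|v|=1$ form a compact set. So the hypothesis is an open condition on $f$, and (A1) applies.
\qedd

We also need to follow the roots under differentiation. If $\partial_vf\ne0$, the point $[v]\in\PP^1(\R)$ has the same multiplicity in $\partial_v f$ as in $f$, while the multiplicity of every other root of $f$ drops by exactly one. For $f\neq 0$, we have $\partial_v^kf=0$ if and only if $[v]$ has multiplicity at least $d-k+1$ in $f$. Both facts are clear for $v=(1,0)$. The following is a classical refinement of Rolle's theorem.

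\begin{lemma}\label{rolle}
Let $\partial_xf\ne0$ and $F(x)=f(x,1)$. Let $\xi_1,\ldots,\xi_j\in\R$ be distinct local minimum points of $|F|$ at which $F\ne0$. Then
$$\tau(\partial_xf)\ge\tau(f)-1+2j.$$
This remains true if on the left we count only the root $y=0$ and the roots lying in the convex hull of the $\xi_i$ and the real roots of $F$.
\end{lemma}

\pf
The point $y=0$ contributes equally to both sides. Suppose $F$ has $s$ distinct real roots, of total multiplicity $m$. Mark these roots and the $\xi_i$. At the marked points $F'$ has at least $m-s+j$ roots, with multiplicity. Each marked point is a strict local minimum of $|F|$, so $|F|$ has a local maximum between any two consecutive ones. This gives $s+j-1$ more roots of $F'$, for a total of at least $m-1+2j$.
\qedd

\section{Forms with prescribed real roots}

In this section $Z$ is an effective divisor of degree $\tau\le d-2$, with $\tau\equiv d\pmod2$. Choose coordinates so that the point $y=0$ is not in $Z$. Given $r$ with $\rho(Z)\le r\le d-1$, put $j=\lfloor (r-\tau)/2\rfloor$. Choose distinct points $(e_1:1),\ldots,(e_j:1)$ of $\PP^1(\R)$ outside $Z$, and set
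\begin{equation}\label{Pdelta}
P_\delta=p_Z\prod_{i=1}^{j}\left((x-e_iy)^2+\delta y^2\right).
\end{equation}
The form $P_\delta$ has degree $r-1$ if $d-r$ is odd, and degree $r$ if $d-r$ is even. We have $Z(P_\delta)=Z$ for $\delta>0$, while all roots of $P_0$ are real. By the \emph{remainder} of $f$ modulo $P_\delta$ we mean the remainder of $f(x,1)$ divided by $P_\delta(x,1)$. It vanishes exactly when $P_\delta$ divides $f$. Both remainder and quotient are continuous in $(f,\delta)$.

We look for a sum of $r$ powers divisible by $P_\delta$, with $\delta>0$ small. The nearly real roots of $P_\delta$ will leave no room for further real roots, and they will also keep the rank from dropping below $r$. The construction depends on the parity of $d-r$.

\begin{prop}\label{odd}
Let $\rho(Z)\le r\le d-1$ with $d-r$ odd. There is $f\in U_Z$ of rank $r$ such that all forms of $L_Z$ near $f$ have rank at least $r$.
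\end{prop}

\pf
The integer $k=d-r+1$ is even and at least $2$. Put $f_0=y^kP_0$.

We first show that all $f\in L_Z$ near $f_0$ have rank at least $r$. Take $v$ with $f_0(v)\ne0$ and consider $\partial_v^{k-1}f_0$, which has degree $r$. By Rolle's theorem, if a polynomial has only real roots, then so has its derivative, and every multiple root of the derivative is a root of the polynomial. Hence $\partial_v^{k-1}f_0$ has only real roots, and its multiple roots are the roots of $f_0$ of multiplicity $\mu\ge k+1$, now with multiplicity $\mu-k+1$. Since $k+1\ge3$, these are points of multiplicity $\mu$ in $Z$. So they are roots of $\partial_v^{k-1}f$, with multiplicity at least $\mu-k+1$, for every $f\in L_Z$. The other roots of $\partial_v^{k-1}f_0$ are simple, and they stay real and simple when $f$ is near $f_0$. One of them is $y=0$. Thus $\partial_v^{k-1}f$ has $r$ real roots and is not a power. By Proposition \ref{known}(a),
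$$\rk f\ge\rk\partial_v^{k-1}f\ge r.$$

Now we find a sum of $r$ powers in $U_Z$ near $f_0$. For $0\le i<r$, let $w_i(\epsilon)$ be the divided difference of $t\mapsto(tx+y)^d$ at the points $0,\epsilon,\ldots,i\epsilon$. It is a polynomial in $\epsilon$, with $w_i(0)=\binom di x^iy^{d-i}$. For $\epsilon\ne0$, every combination of the $w_i(\epsilon)$ has rank at most $r$. Consider the linear map $\R^r\to\R^{r-1}$ which sends $(c_i)$ to the remainder of $\sum c_iw_i(\epsilon)$ modulo $P_\delta$. For $\epsilon=\delta=0$ it is surjective, and its kernel corresponds to the multiples of $f_0$. So for small $(\epsilon,\delta)$ its kernel gives a continuous family
$$f_{\epsilon,\delta}=P_\delta\,u_{\epsilon,\delta},\qquad u_{\epsilon,\delta}\in R_k,\qquad f_{0,0}=f_0.$$

Fix a small $\epsilon\ne0$. The form $f_{\epsilon,0}$ is not a power, so it has at most $r$ real roots. The factor $P_0$ accounts for $r-1$ of them. Since $k$ is even, $u_{\epsilon,0}$ has no real root. For small $\delta>0$ the same holds for $u_{\epsilon,\delta}$, and $f=f_{\epsilon,\delta}$ is the required form.
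\qedd

For the other parity we show that Sylvester's bound survives when double real roots leave the real line.

\begin{lemma}\label{persist}
Let $f_0\in R_d$ satisfy $Z(f_0)=Z+2E$, where $E$ is a set of distinct points outside $Z$. Assume that $r=\tau(f_0)<d$. Then all forms of $L_Z$ near $f_0$ have rank at least $r$.
\end{lemma}

\pf
Suppose that $f_n\to f_0$ in $L_Z$ and $\rk f_n\le r-1$. Throughout, $n$ is large. The form $f_0$ has a non real root, so neither $f_0$ nor $f_n$ is a power. In particular $r\ge3$ and $d\ge 5$. Passing to a subsequence, we may assume the following.
\begin{itemize}
\item The form $f_n$ is killed by $\partial_{v_{1,n}}\cdots\partial_{v_{r-1,n}}$, where the $v_{i,n}$ are pairwise non proportional unit vectors, and $v_{i,n}\to v_i$.
\item The set $A\subset E$ of points near which $f_n$ has a pair of non real roots does not depend on $n$.
\end{itemize}
Then $\tau(f_n)=r-2|A|$, and $A\ne\emptyset$ by Proposition \ref{known}(a). Write $\partial_i$ for $\partial_{v_{i,n}}$. By (A1),
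\begin{equation}\label{drop}
\rk\partial_1f_n\le r-2,\qquad\rk\partial_2\partial_1f_n\le r-3,
\end{equation}
in whatever way the vectors are numbered.

We will apply Lemma \ref{rolle} after a rotation taking $v_{i,n}$ to $(1,0)$. Suppose that the limit of a sequence of forms has a real root $e\ne[v_i]$ of multiplicity two, and that the two roots tending to $e$ are not real. Then the absolute values of the dehomogenized forms have nonzero local minima at points tending to $e$. So each such $e$ provides one of the points $\xi$ of the lemma. Up to renumbering there are three cases.

\smallskip

\emph{Case 1: $[v_1]\notin A$.} Lemma \ref{rolle} with $|A|$ minima gives $\tau(\partial_1f_n)\ge r-1$. The limit $\partial_{v_1}f_0$ has simple roots at the points of $A$, so $\partial_1f_n$ is not a power. By Proposition \ref{known}(a), this contradicts (\ref{drop}).

\smallskip

\emph{Case 2: all $[v_i]$ equal one point $e\in A$.} Then $\partial_{v_1}^{r-1}f_0=0$. So $e$ has multiplicity at least $d-r+2>2$ in $f_0$, which is false.

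\smallskip

\emph{Case 3: $[v_1]$ and $[v_2]$ are distinct points of $A$.} The limit of $g_n=\partial_1f_n$ has a double root at $[v_1]$ and a simple root at $[v_2]$. So $g_n$ is not a power, and $\tau(g_n)\le r-2$ by (\ref{drop}). The real roots of $f_n$, and the $|A|-1$ minima near the other points of $A$, stay away from $[v_1]$. By the last assertion of Lemma \ref{rolle}, $g_n$ has at least
$$r-2|A|-1+2(|A|-1)=r-3$$
real roots which stay away from $[v_1]$. Therefore the two roots of $g_n$ near $[v_1]$ are not real. Apply Lemma \ref{rolle} again, to $g_n$ and $\partial_2$, with one minimum. We get $\tau(\partial_2g_n)\ge r-2$. The limit of $\partial_2g_n$ has a simple root at $[v_1]$, so $\partial_2g_n$ is not a power. This contradicts (\ref{drop}).
\qedd

\begin{prop}\label{even}
Let $\rho(Z)\le r\le d-1$ with $d-r$ even. There is $f\in U_Z$ of rank $r$ such that all forms of $L_Z$ near $f$ have rank at least $r$.
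\end{prop}

\pf
If $Z=0$ and $r=2$, take $f=x^d+y^d$. In all other cases the definition of $\rho(Z)$ ensures that $P_0$ has at least two distinct roots. Put
\begin{equation}\label{ltheta}
l_i(\theta)=\cos\left(\theta+\frac{i\pi}r\right)x+\sin\left(\theta+\frac{i\pi}r\right)y,\qquad i=1,\ldots,r.
\end{equation}
The remainders of the forms $l_i(\theta)^d$ modulo $P_\delta$ are the columns of an $r\times r$ matrix. As $\theta$ goes from $0$ to $\pi/r$, the tuple $(l_1,\ldots,l_r)$ moves to $(l_2,\ldots,l_r,-l_1)$. So the determinant gets multiplied by $(-1)^{r-1+d}=-1$, and it vanishes at some $\theta_\delta\in[0,\pi/r]$. For every $\delta>0$ we obtain
$$f_\delta=\sum_{i=1}^rc_{i,\delta}\,l_i(\theta_\delta)^d=P_\delta\,u_\delta,\qquad\sum_{i=1}^r c_{i,\delta}^2=1.$$

Any sequence $\delta\to0$ has a subsequence along which $\theta_\delta$ and the $c_{i,\delta}$ converge. Along it, $f_\delta$ tends to a form $f_0=P_0u_0$ of rank at most $r$. This form is nonzero, since the $l_i(\theta)^d$ are linearly independent for every $\theta$. It is not a power, since $P_0$ has two distinct roots. So $\tau(f_0)\le r=\tau(P_0)$, and $u_0$ has no real root. Hence, eventually along the subsequence, $u_\delta$ has no real root and $f_\delta\in U_Z$. Lemma \ref{persist} applies to $f_0$, so eventually $f_\delta$ and all nearby forms of $L_Z$ have rank at least $r$. As the sequence was arbitrary, $f=f_\delta$ works for every small $\delta>0$.
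\qedd

\noindent\emph{Proof of part (ii) of the Main Theorem}

A form in $U_Z$ has a non real root, so it is not a power. By Proposition \ref{known} its rank lies between $\rho(Z)$ and $d-1$. Propositions \ref{odd} and \ref{even} show that each of these ranks occurs. Together with Lemma \ref{semi}(a), they show that it is typical on $U_Z$ when it is at least $\lfloor d/2\rfloor+1$.

It remains to see that no $r$ with $\rho(Z)\le r\le n=\lfloor d/2\rfloor$ is typical on $U_Z$. Here $\tau\le n$. Choose coordinates with $p_Z(0,1)\ne0$, and let $f=x^ny^{d-n-\tau}p_Z\in L_Z$. As $t\to0$, the form $t^{-n}f(tx,y)$ tends to a nonzero multiple of $x^ny^{d-n}$, which has border rank $n+1$. By (A3), $f$ has border rank $n+1$ too. So the forms of rank at most $n$ lie in a proper algebraic subset of $L_Z$.
\qedd

\section{Forms with prescribed complex rank}

We begin with a source of interior points of $S_{d,r}$ of small complex rank. It combines the argument of \cite[Prop.~3.6]{CO} with Lemma \ref{semi}.

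\begin{lemma}\label{interior}
Let $\lfloor d/2\rfloor+1\le r\le d$. Let $G,H$ be coprime operators of degrees $d+2-r$ and $r$. If $G$ has a non real root and $H$ has $r$ distinct real roots, then $f_{G,H}$ is an interior point of $S_{d,r}$.
\end{lemma}

\pf
The rank is at most $r$ by (A1). Every operator of degree $r-1$ in $(G,H)$ is a multiple of $G$, so it is not a product of derivations. Both parts of Lemma \ref{semi} apply.
\qedd

These forms already realize every admissible number of real roots.

\begin{prop}\label{alltau}
Let $3\le s<r$ and $s+r=d+2$. For every $\tau\equiv d\pmod2$ with $0\le\tau\le r$, the interior of $S_{d,r}$ contains a form of complex rank and border rank $s$ with distinct roots, exactly $\tau$ of which are real.
\end{prop}

\pf
Call an operator $G$ of degree $s$ \emph{admissible} if it has distinct roots, at most one of which is real. Its kernel $W_G\subset R_d$ has dimension $s$. The pairs $([G],[f])$ with $G$ admissible and $0\ne f\in W_G$ form a manifold $N$, which is a projective bundle over the set of admissible $[G]$. Let $M\subset N$ consist of the pairs $([G],[f_{G,H}])$, where $H$ has degree $r$, has $r$ distinct real roots, and is coprime to $G$. The forms occurring in $M$ have complex rank and border rank $s$. They are interior to $S_{d,r}$ by Lemma \ref{interior}.

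\smallskip

\emph{Step 1: $M$ is connected and open in $N$.} A pair $([G],[H])$ is given by $\lfloor s/2\rfloor$ distinct points of the upper half plane, $r$ distinct points of the circle $\PP^1(\R)$ and, if $s$ is odd, one further point of the circle. These unordered configurations form a connected space, so $M$ is connected. Let $([G'],[f'])\in N$ be near a point of $M$. Then $f'$ has rank $r$ and border rank at least $s$. So $G'$ is the generator of lowest degree of $f'^\perp$. An operator of degree $r$ with distinct real roots which kills $f'$ is not a multiple of $G'$, so it is a second generator. Hence $([G'],[f'])\in M$.

\smallskip

\emph{Step 2: no value of $\tau$ is skipped.} Let $B\subset N$ be the set where $f$ has at most $d-2$ distinct complex roots. We claim that $B$ has codimension at least two in each fiber $\PP(W_G)$. The space $W_G\otimes\C$ has a basis $m_1^d,\ldots,m_s^d$, with pairwise non proportional linear forms $m_i$. Consider
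$$(m_1^d:\cdots:m_s^d)\colon\PP^1(\C)\to\PP^{s-1}(\C).$$
This map is an immersion. Indeed, as $s\ge3$, at every point two forms $m_i,m_j$ are nonzero, and $(m_i/m_j)^d$ has nonzero derivative there. The root of $m_1$ is the only preimage of its image, so the map is birational onto a nondegenerate curve. The forms with a multiple root correspond to the tangent hyperplanes of this curve, which form an irreducible hypersurface. By the biduality theorem \cite[Ch.~1]{GKZ}, a general tangent hyperplane is tangent at only one point, which is a general point of the curve. The contact there has order two, since in characteristic zero the osculating plane at a general point is larger than the tangent line. This proves the claim.

So $B$ is a closed semialgebraic subset of codimension at least two, and $M\setminus B$ is connected. The pairs for which $f$ has distinct roots form a dense subset $M'$ of $M\setminus B$. Near any point of $M\setminus B$, the function $\tau(f)$ takes on $M'$ either one value or two values differing by $2$. Suppose that an integer $\tau_0\equiv d\pmod 2$ lies between two values taken on $M'$ but is not taken itself. Then the closures of $M'\cap\{\tau(f)<\tau_0\}$ and $M'\cap\{\tau(f)>\tau_0\}$ disconnect $M\setminus B$, a contradiction.

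Since $\tau(f)\le r$ on $M$, it is now enough to find in $M$ a form with at least $r-1$ simple real roots, and a form with distinct roots of which at most one is real.

\smallskip

\emph{Step 3: many real roots.} We use the central difference
$$\Delta F(x)=\frac{F(x+\sqrt{-1})-F(x-\sqrt{-1})}{2\sqrt{-1}}.$$
It is classical that it preserves real rootedness, see \cite{dB}. In fact, let $F$ have degree $n$ and only real roots. As $x$ runs through $\R$, the quotient $F(x+\sqrt{-1})/F(x-\sqrt{-1})$ has modulus one, and its argument decreases strictly from $2\pi n$ to $0$. So $\Delta F$, which has degree $n-1$, has $n-1$ simple real roots.

Define $f\in R_d$ by $f(x,1)=\Delta^{s-1}x^d$. This polynomial has degree $r-1$, so $f$ has $r-1$ simple real roots and is killed by $\partial_x^r$. Moreover $f$ is a combination of the forms $(x+z_jy)^d$, with $z_j=(s-1-2j)\sqrt{-1}$ for $0\le j<s$. So it is killed by the admissible operator $G=\prod_j(z_j\partial_x-\partial_y)$. As $G$ is coprime to $\partial_x^r$, we have $[f]=[f_{G,\partial_x^r}]$. Replace $\partial_x^r$ by a nearby operator with distinct real roots. By (A2) we obtain a form in $M$ with at least $r-1$ simple real roots.

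\smallskip

\emph{Step 4: few real roots.} Fix $t_1<\cdots<t_r$ and define $H$ by $H(t,1)=h(t)=\prod(t-t_j)$. For small $\delta>0$ define an admissible $G$ by $G(t,1)=g_\delta(t)$, where
$$g_\delta(t)=\begin{cases}
(t-t_1+\delta)\left((t-t_3)^2+\delta\right)q(t)&\text{if $s$ is odd},\\[2pt]
\left((t-t_1)^2+\delta\right)\left((t-t_3)^2+\delta\right)q(t)&\text{if $s$ is even}.
\end{cases}$$
Here $q$ is a fixed positive polynomial with distinct roots, of degree $s-3$ or $s-4$ respectively. The form
$$f=\sum_{j=1}^r\frac{(t_jx+y)^d}{g_\delta(t_j)\,h'(t_j)}$$
is killed by $H$. It is killed by $G$ as well, because $d-s=r-2$ and $\sum_jt_j^i/h'(t_j)=0$ for $0\le i\le r-2$. So it occurs in $M$. As $\delta\to0$, the form $\delta f$ tends to $\alpha(t_1x+y)^d+\beta(t_3x+y)^d$, with $\alpha\beta>0$ since $h'(t_1)h'(t_3)>0$. This limit has distinct roots, at most one of which is real. The same holds for $f$ when $\delta$ is small.
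\qedd

\noindent\emph{Proof of parts (iii) and (i) of the Main Theorem}

Let $f$ be a form as in (iii). The second condition holds by Proposition \ref{known}. The first is essentially \cite[Prop.~3.6]{CO}: by (A3), $f^\perp=(G,H)$ with degrees $b$ and $d-b+2$. If $r<d-b+2$, the operator given by (A1) is a multiple of $G$. Then $G$ has distinct real roots, and $r=b$.

Conversely, assume both conditions, and suppose first that $r=b$. Then $\tau\le b<d$. By part (ii), applied to a divisor made of $\tau$ distinct points, there is a form of rank $b$ with exactly $\tau$ real roots, all simple. The discriminant of $\sum_{j=1}^bc_jl_j^d$ is a nonzero polynomial in the $c_j$ and $l_j$, as $x^d+y^d$ shows. So, after perturbing the summands, we get such a form $f$ with distinct roots. It has complex rank $b$ by (A3). All nearby real forms of complex rank $b$ have rank $b$. If $b=\lfloor d/2\rfloor+1$, this follows from Lemma \ref{semi}(a). Otherwise the generator of degree $b$ of $f^\perp$ is unique up to a scalar and varies continuously among forms of border rank $b$, so it keeps distinct real roots.

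Suppose next that $r>b$, and put $s=d+2-r$, so that $2\le s\le b<r$. The interior of $S_{d,r}$ contains a form of complex rank $s$ with distinct roots, exactly $\tau$ of which are real. For $s\ge3$ this is Proposition \ref{alltau}. For $s=2$ we have $\tau=r=d$, and we take the real part of $(x+\sqrt{-1}\,y)^d$. Add to this form the $d$-th powers of $b-s$ new real linear forms, with small nonzero coefficients. The result has complex rank $b$ by (A3). All forms near it have rank $r$ and distinct roots, exactly $\tau$ of which are real. This proves (iii).

For (i), take $b=\lfloor d/2\rfloor+1$. The forms of this complex rank contain a dense open subset of $R_d$, and the first condition in (iii) becomes $b\le r\le d$.
\qedd

If the number of real roots is left free, one can even prescribe the linear forms of the complex decomposition. The case $r=d$ of the next statement is due to Ballico \cite[Thm.~1]{Bal2}.

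\begin{prop}\label{nodes}
Let $G$ be an operator of degree $b\le(d+1)/2$ with distinct roots, not all real. The typical ranks on its kernel $W_G\subset R_d$ are exactly $d-b+2,\ldots,d$.
\end{prop}

\pf
For a general $f\in W_G$, the operator $G$ is the generator of lowest degree of $f^\perp$. Hence $\rk f\ge d-b+2$, as above. Now let $d-b+2\le r\le d$ and $s=d+2-r$, so that $2\le s\le b<r$. It is enough to find an interior point of $S_{d,r}$ in $W_G$. If $G$ has a real factor of degree $s$ with a non real root, Lemma \ref{interior} gives one.

Otherwise $s$ is odd, $G$ has no real root, and $G$ has a real factor $G_1$ of degree $s+1\ge4$. Let $z\ne w$ be two roots of $G_1(t,1)$ in the upper half plane. For an operator $K$ with $K(w,1)\ne0$, put $\phi(K)=|K(z,1)/K(w,1)|$. On derivations $\phi$ is not constant, so it has a minimum $\lambda>0$, attained at some $L$, and a maximum $\Lambda>\lambda$. Choose a product $K$ of $r$ pairwise non proportional derivations with $\phi(K)>\lambda\Lambda^{r-1}$. Since $r\ge\deg G_1$, we can write $K=LH+G_1Q$. Then $H$ has degree $r-1$, is coprime to $G_1$, and satisfies $\phi(H)>\Lambda^{r-1}$.

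The form $f_{G_1,H}\in W_G$ is killed by $K$. A product of $r-1$ derivations killing it would be equal to $cH+G_1Q'$ with $c\ne0$. The value of $\phi$ on this product would be $\phi(H)>\Lambda^{r-1}$, which is impossible. By (A1) and Lemma \ref{semi}, $f_{G_1,H}$ is interior to $S_{d,r}$.
\qedd

The proofs of Section 3 are constructive, and we close by collecting their steps.

\subsection*{Construction of a form with given real roots and given rank}

Let $Z$ be as in part (ii) of the Main Theorem, let $\rho(Z)\le r\le d-1$, and define $P_\delta$ by (\ref{Pdelta}).
\begin{enumerate}
\item If $Z=0$ and $r=2$, take $f=x^d+y^d$.
\item Otherwise, proceed according to the parity of $d-r$.
\begin{enumerate}
\item If $d-r$ is odd, choose a small $\epsilon>0$ and then a sufficiently small $\delta>0$. Solve the linear system which expresses that $P_\delta$ divides $f=\sum_{i=0}^{r-1}c_i(i\epsilon x+y)^d$.
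\item If $d-r$ is even, choose a small $\delta>0$. With $l_i(\theta)$ as in (\ref{ltheta}), find $\theta\in[0,\pi/r]$ such that some nonzero $f=\sum_{i=1}^rc_i\,l_i(\theta)^d$ is divisible by $P_\delta$.
\end{enumerate}
\end{enumerate}
In each case, any nonzero solution $f$ has $Z(f)=Z$ and rank exactly $r$.

\end{document}
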